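\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\SUM}{\textsf{SUM}}
\newcommand{\LDT}{\textsf{LDT}}
\newcommand{\APSUM}{\textsf{APSUM}}
\newcommand{\red}{\preceq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\enc}{enc}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

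\title{All Non-trivial Variants of $k$LDT Are Equivalent\\ up to a Cubic Blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$\LDT{} problem, an equation $\alpha_1x_1+\dots+\alpha_kx_k=t$ is fixed, and we ask whether a set of $n$ integers contains a solution in distinct elements. Dudek, Gawrychowski and Starikovskaya proved that for $k=3$ every non-trivial variant is equivalent to 3\SUM. For $k=4$, Jin and Xu gave a subquadratic reduction from 3\SUM, which stopped being evidence of hardness when 3\SUM{} was solved in subquadratic time.

We treat all $k$ and all equations. We show that $s$\SUM{} with $s=\max\{3,\lceil k/3\rceil\}$ reduces in almost-linear time to every non-trivial variant of $k$\LDT. Hence the time exponents of all these variants and of $k$\SUM{} agree up to a factor of $3$, and they are $\Theta(k)$ under the randomized Exponential Time Hypothesis. Our main tool is a curve over a finite field that has many $k$-tuples with the same sum, but few relations of the kinds that would create false solutions.

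For most equations we get much closer to $k$\SUM: an equation of genus $g$ loses only $\Oh(g\log^2k)$ in the exponent. Finally, we reduce 4\SUM{} to every non-trivial variant of 4\LDT{} on $n^{3/2+o(1)}$ numbers, and show that $3/2$ is optimal for reductions that transform each input number separately.
\end{abstract}

\section{Introduction}

The $k$\SUM{} problem asks whether we can pick one number from each of $k$ sets of $n$ integers so that the total is zero. Meeting in the middle solves it in roughly $n^{\lceil k/2\rceil}$ time. The presumed optimality of this bound, above all for $k=3$, was the basis of a long line of conditional lower bounds that began with Gajentaan and Overmars~\cite{GO95}. In 2026, Alman and Vassilevska Williams~\cite{AV26} presented an $\Oh(n^{1.9992})$-time algorithm for 3\SUM, and Chan et al.~\cite{CIMY26} then obtained a polynomial improvement for every odd $k$. We know of no such improvement for even $k$.

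In \emph{$k$-variate linear degeneracy testing}, or $k$\LDT, the equation is an arbitrary $\sum_i\alpha_ix_i=t$, and the $x_i$ must be distinct elements of a single set. Every variant reduces to $k$\SUM. The converse is the difficult direction, because merging $k$ sets into one can create solutions that use some set several times. Dudek, Gawrychowski and Starikovskaya~\cite{DGS} overcame this for $k=3$. They split the input into $n^{o(1)}$ solution-free sets with Behrend's construction~\cite{Beh46}, and concluded that all non-trivial variants of 3\LDT{} are subquadratic-equivalent. These reductions in fact take almost-linear time, so they remain meaningful after~\cite{AV26}.

As pointed out in~\cite{DGS}, the method fails for $k=4$: a subset of $\{1,\dots,N\}$ that avoids the Sidon equation $x_1+x_2=x_3+x_4$ has only $\Oh(\sqrt N)$ elements. Jin and Xu~\cite{JX23} took another route, through the Balog--Szemer\'edi--Gowers theorem. They proved that a subquadratic algorithm for any non-trivial variant of 4\LDT{} gives a randomized subquadratic algorithm for 3\SUM. Their reduction does not preserve the exponent, and its conclusion is now known to hold unconditionally. This reopens a basic question.

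\begin{question}\label{q:three}
Is every non-trivial variant of $k$\LDT{} at least as hard as 3\SUM, whatever the true exponent of 3\SUM{} is?
\end{question}

For large $k$ one expects far more than 3\SUM-hardness. Yet we are not aware of any earlier lower bound that covers all non-trivial equations and grows with $k$.

\begin{question}\label{q:all}
How much easier than $k$\SUM{} can a non-trivial variant of $k$\LDT{} be?
\end{question}

We answer Question~\ref{q:three} positively for all $k\ge3$, with a deterministic reduction. For Question~\ref{q:all}, we show that the exponent drops by a factor of at most $3$, regardless of $k$ and of the coefficients, and by much less for equations of small genus. We do not prove that all the exponents are equal. This remains open for the Sidon equation, where we show that it needs a different type of reduction. The precise statements are in Section~\ref{sec:overview}.

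\paragraph{Related work.}
Ruzsa~\cite{Ruz93} began the systematic study of sets that avoid a linear equation and introduced the notion of genus. Behrend-sized solution-free sets are not known even for the genus-one equation $3x+y=2z+2w$; see~\cite{HS26} for recent progress. Our general reductions do not need such sets. Progression detection was proposed as a source of hardness in~\cite{DFG26} and has since been solved in time subquadratic in the universe size~\cite{Fis26,ALPPW26}. We use a weighted version of it, but only as an intermediate problem.

Several of our ingredients have well-known relatives. Algebraic sets with distinct $h$-fold sums go back to Bose and Chowla~\cite{BC62}, and Erickson~\cite{Eri99} used a moment curve with a gap in its exponents to encode sums as geometric degeneracies. Our curve plays a role similar to that of the locally dense codes of Dumer, Micciancio and Sudan~\cite{DMS03}. The identity behind it is a special case of Abel's classical addition theorem.

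\section{Technical overview}\label{sec:overview}

We use the word RAM with $\Oh(\log n)$-bit words. An instance of size $n$ consists of sets of at most $n$ integers from $[-n^c,n^c]$, where $c$ is an arbitrary constant. In contrast to~\cite{DGS,JX23}, we do not keep track of $c$, and our reductions increase it. The equation is fixed, so objects that depend only on the equation are built into the algorithms. We write $[k]=\{1,\dots,k\}$, and intervals consist of integers.

\begin{definition}
We write $A\red B$ if, for every $c$, an instance of $A$ of size $n$ can be transformed in $n^{1+o(1)}$ time into $n^{o(1)}$ instances of $B$ of size $n^{1+o(1)}$, such that the input is a YES-instance if and only if some output is. A \emph{randomized} reduction meets the time bound in expectation and may miss a YES-instance with probability $1/3$, but it never turns a NO-instance into a YES-instance.
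\end{definition}

The \emph{exponent} $\tau(A)$ is the infimum of all $\tau\ge1$ such that, for every $c$, the problem $A$ has a bounded-error algorithm running in $\Oh(n^\tau)$ time. Thus $A\red B$ implies $\tau(A)\le\tau(B)$.

\paragraph{Formal definitions of $k$\SUM{} and $k$\LDT.} We study the following problems.

\defproblem{$k$\SUM}{Sets $S_1,\dots,S_k$ of at most $n$ integers.}{Are there $a_1\in S_1,\dots,a_k\in S_k$ with $\sum_ja_j=0$?}

\defproblem{$k\LDT(\bar\alpha,t)$, with integer parameters $\bar\alpha=(\alpha_1,\dots,\alpha_k)$ and $t$}{A set $X$ of at most $n$ integers.}{Are there pairwise distinct $x_1,\dots,x_k\in X$ with $\sum_i\alpha_ix_i=t$?}

Let $\sigma_k=\tau(k\SUM)$. As in~\cite{DGS}, a variant is \emph{non-trivial} if all $\alpha_i$ are nonzero and $\gcd(\alpha_1,\dots,\alpha_k)$ divides $t$. The $k$-partite version of a non-trivial variant is equivalent to $k$\SUM{} by scaling and shifting the sets, so we do not discuss it further.

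A set $B\subseteq[k]$ is \emph{zero-sum} if $\sum_{i\in B}\alpha_i=0$. Its \emph{genus} is the largest number of nonempty zero-sum sets into which it can be partitioned. A variant is \emph{invariant} if $t=0$ and $[k]$ is zero-sum, and then its genus is that of $[k]$. A nonempty zero-sum set has at least two elements, so the genus of $B$ is at most $|B|/2$.

\paragraph{Our contribution.} The main result extends the equivalence of~\cite{DGS}, which is the case $k=3$, to any number of variables.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $s=\max\{3,\lceil k/3\rceil\}$. Every non-trivial variant $L$ of $k$\LDT{} satisfies
\[ s\SUM\ \red\ L\ \red\ k\SUM, \]
where the first reduction is randomized if $s>3$. Consequently, $\sigma_k/3\le\tau(L)\le\sigma_k$.
\end{theorem}

To derive the last statement, divide the $k$ sets of a $k$\SUM{} instance into $s$ nonempty groups of at most three sets, and replace each group by its sumset. This gives an instance of $s$\SUM{} of size $n^3$. In particular, any two non-trivial variants of $k$\LDT{} reduce to each other in $n^{3+o(1)}$ time.

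Grouping the sets in pairs shows in the same way that $\sigma_s\ge\sigma_{2s}/2$. Moreover, the reduction of P\u{a}tra\c{s}cu and Williams~\cite{PW10} gives $\sigma_k=\Omega(k)$ under the randomized Exponential Time Hypothesis (ETH). We obtain the following bounds.

\begin{corollary}
Let $L$ be a non-trivial variant of $k$\LDT{} with $k\ge3$. Under randomized ETH, $\tau(L)=\Theta(k)$, with constants independent of the equation. If $\sigma_{2h}=h$ for all $h$, then $\tau(L)\ge\max\{3/2,k/6\}$.
\end{corollary}

Rather than partition the input into solution-free sets, we append a vector, called a \emph{tag}, to each number. The variables that do not encode an input set range over \emph{helper} elements, which carry only a tag. The tags must be independent enough to exclude false solutions. At the same time, the helpers must be able to cancel the tags of a true solution that we do not know in advance.

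Our first construction takes the tags to be powers of the terms of an arithmetic progression. A progression has two degrees of freedom, which suffices for the following.

\begin{theorem}\label{thm:small}
Let $L$ be a non-trivial variant of $k$\LDT{} with $k\ge3$. Then $3\SUM\red L$ deterministically. If $k\ge4$, then 4\SUM{} reduces deterministically, in $n^{3/2+o(1)}$ time, to $n^{o(1)}$ instances of $L$ of size $n^{3/2+o(1)}$.
\end{theorem}

For the Sidon equation, no reduction that handles the input numbers one by one can beat the exponent $3/2$ (Proposition~\ref{prop:barrier}).

To get $r=\lceil k/3\rceil$ degrees of freedom, we replace progressions by the sets of roots of $\varphi-A$. Here $\varphi$ is one random polynomial of degree $k$, and $A$ ranges over the polynomials of degree less than $r$. There are $2k-3r+1\ge k-1$ explicit functions whose sums over the roots do not depend on $A$, and these form the tag. We show that false solutions are confined to a curve, which we can avoid by keeping a constant fraction of the elements.

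Finally, the factor $3$ can be replaced by a small additive term unless the genus is close to $k$.

\begin{theorem}\label{thm:genus}
Let $L$ be a non-trivial variant of $k$\LDT{} with $k\ge3$.
\begin{enumerate}
\item If $L$ is not invariant, or one coefficient has a different sign from all the others, then $\tau(L)=\sigma_k$.
\item If $L$ is invariant of genus $g$, then $\tau(L)\ge\sigma_k-\Oh(g\log^2k)$, with an absolute constant.
\item If $L$ is invariant of genus one, then $\tau(L)\ge\sigma_k-\log_qk$ for every integer $q\ge2$ such that the solutions in $\{0,\dots,q-1\}^k$, with repetitions allowed, span a space of dimension at most two. This always holds for $q=2$.
\end{enumerate}
\end{theorem}

The first item is a direct extension of~\cite{DGS}, noted in~\cite{JX23} for non-invariant 4\LDT, and we include it only to complete the picture. By the second, randomized ETH implies $\tau(L)=(1-o(1))\sigma_k$ whenever $g=o(k/\log^2k)$. The third has the following consequence.

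\begin{corollary}\label{cor:four}
Let $\eps>0$. Up to scaling and reordering, every non-trivial variant of 4\LDT{} has exponent at least $\sigma_4-\eps$, except possibly for the equations $a(x_1-x_2)=b(x_3-x_4)$ and finitely many others.
\end{corollary}

\section{From many sets to one}\label{sec:tools}

This section collects the tools shared by the reductions in Figure~\ref{fig}. From now on, $L=k\LDT(\bar\alpha,t)$ is a non-trivial variant with $k\ge3$, and $n$ is sufficiently large.

\begin{figure}[h]
\centering
\begin{tikzpicture}
\node (a) at (0,1.6) {3\SUM};
\node (b) at (0,0) {4\SUM};
\node (c) at (4,1.6) {$k$\APSUM};
\node (l) at (8,1.6) {$L$};
\node (k) at (12,1.6) {$k$\SUM};
\node (r) at (8,0) {$\lceil k/3\rceil$\SUM};
\draw[->] (a) -- node[above]{\tiny Lem.~\ref{le:toap}} (c);
\draw[->] (b) -- node[below,sloped]{\tiny Lem.~\ref{le:toap}, $n\to n^{3/2}$} (c);
\draw[->] (c) -- node[above]{\tiny Lem.~\ref{le:fromap}} (l);
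\draw[->] (l) -- node[above]{\tiny Lem.~\ref{le:upper}} (k);
\draw[->] (k) -- node[below,sloped]{\tiny $n\to n^3$} (r);
\draw[->] (r) -- node[left]{\tiny Thm.~\ref{thm:curve}} (l);
\end{tikzpicture}
\caption{Reductions to and from a non-trivial variant $L$ of $k$\LDT. The size is preserved up to a factor of $n^{o(1)}$, except where a change is shown.}\label{fig}
\end{figure}

The upper bound is a standard use of color-coding~\cite{AYZ95}.

\begin{lemma}\label{le:upper}
$L\red k\SUM$.
\end{lemma}
\begin{proof}
Label the elements of $X$ with distinct strings of $\lceil\log n\rceil$ bits. Any $k$ distinct strings remain distinct when restricted to some $k-1$ positions. For each choice of $k-1$ positions and of $k$ distinct bit patterns on them, let $X_j$ consist of the elements that match the $j$-th pattern. Output the sets $\alpha_1X_1-t,\alpha_2X_2,\dots,\alpha_kX_k$. There are $\polylog n$ choices. In each of them the sets $X_j$ are disjoint, and every tuple of distinct elements lies in $X_1\times\dots\times X_k$ for some choice.
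\end{proof}

For the other direction, we first describe exactly which false solutions survive the shifting technique of~\cite{DGS}.

\begin{definition}
A \emph{system} is a tuple of sets $Z_1,\dots,Z_k\subseteq\prod_{d=1}^D[-M_d,M_d]$, where the $M_d\ge2$ are integers with $\prod_dM_d=n^{\Oh(1)}$. A \emph{transversal} is a choice of $z_j\in Z_j$ with $\sum_jz_j=0$. A \emph{false relation} consists of a function $f:[k]\to[k]$ and vectors $z_i\in Z_{f(i)}$ such that every set $f^{-1}(j)$ is zero-sum, the pairs $(f(i),z_i)$ are distinct, and
\[ \sum_{i=1}^k\frac{\alpha_i}{\alpha_{f(i)}}\,z_i=0. \]
The nonempty sets $f^{-1}(j)$ are the \emph{blocks} of the relation.
\end{definition}

Because blocks are zero-sum, translating a set $Z_j$ neither creates nor destroys false relations. We will use this several times.

\begin{lemma}\label{le:merge}
Given a system with $N$ vectors in total, we can construct in $N\polylog n$ time a set $X$ of $N$ integers, bounded by $n^{\Oh(1)}$, with the following properties. If the system has a transversal, then $X$ is a YES-instance of $L$. If $X$ is a YES-instance, then the system has a transversal, or $L$ is invariant and the system has a false relation.
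\end{lemma}
\begin{proof}
By non-triviality there is $\bar y\in\Z^k$ with $\sum_j\alpha_jy_j=t$. For $f:[k]\to[k]$, define $\bar\alpha^f$ by $\alpha^f_j=\sum_{i\in f^{-1}(j)}\alpha_i$. Choose $\bar\gamma\in\Z^k$ with distinct coordinates such that $\bar\alpha\cdot\bar\gamma=0$, and $\bar\alpha^f\cdot\bar\gamma\ne0$ whenever $\bar\alpha^f$ is not a rational multiple of $\bar\alpha$. This is possible, because each inequality excludes a proper subspace of the rational hyperplane $\bar\alpha^\perp$. For the inequalities $\gamma_i\ne\gamma_j$, this uses that $\bar\alpha$ has at least three nonzero coordinates.

Let $\Pi=\prod_j\alpha_j$ and $R_d=2|\Pi|\,\|\bar\alpha\|_1M_d$, and put $\enc(z)=\sum_dz^{(d)}\prod_{e<d}R_e$. The map $\enc$ is linear. If an integer vector $w$ satisfies $|w^{(d)}|<R_d$ for all $d$, then $\enc(w)=0$ only for $w=0$. Set $C=1+|t|+\|\bar\alpha\|_1\max_j\max\{|\gamma_j|,|y_j|\}$, and let $X$ consist of the numbers
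\[ x(j,z)=C^2\,\frac{\Pi}{\alpha_j}\enc(z)+C\gamma_j+y_j\qquad(j\in[k],\ z\in Z_j). \]
Reducing modulo $C$ and then modulo $C^2$ recovers $y_j$ and $\gamma_j$ from $x(j,z)$. So $x(j,z)$ determines $j$ and $z$. A transversal therefore gives distinct numbers with $\sum_j\alpha_jx(j,z_j)=t$.

Conversely, suppose that distinct numbers $x(f(i),z_i)$ solve the equation. By the choice of $C$ and $R_d$,
\[ \bar\alpha^f\cdot\bar y=t,\qquad\bar\alpha^f\cdot\bar\gamma=0,\qquad\sum_i\frac{\alpha_i}{\alpha_{f(i)}}z_i=0. \]
The second equality gives $\bar\alpha^f=\lambda\bar\alpha$ for some $\lambda$. If $\lambda\ne0$, then $f$ is onto, hence a permutation, and $\alpha_i/\alpha_{f(i)}=\lambda$ for all $i$. The vectors $z_i$ then form a transversal. If $\lambda=0$, then all sets $f^{-1}(j)$ are zero-sum, and $t=0$ by the first equality. So $L$ is invariant and we have a false relation.
\end{proof}

We need Behrend's construction in the form of a coloring. The argument is known~\cite{Beh46,Ruz93,JX23,DGS}, and we repeat it for an arbitrary number of variables.

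\begin{lemma}\label{le:behrend}
Fix positive integers $\delta_1,\dots,\delta_m$ with sum $\delta$. There is a coloring of $[-U,U]$ with $2^{\Oh(\sqrt{\log U})}$ colors, computable in $\polylog U$ time per number, such that numbers $x_0,\dots,x_m$ of the same color satisfy $\sum_{i\ge1}\delta_ix_i=\delta x_0$ only if they are all equal.
\end{lemma}
\begin{proof}
Shift the interval to $[0,2U]$, and write each $x$ in base $q=2^{\lceil\sqrt{\log U}\rceil}$, with $\Oh(\sqrt{\log U})$ digits $x^{(e)}$. The color of $x$ consists of all the values $\lfloor\delta x^{(e)}/q\rfloor$ and of $\sum_e(x^{(e)})^2$. For numbers of one color, $|\sum_i\delta_i(x_i^{(e)}-x_0^{(e)})|<q$ for every $e$, so a solution satisfies the equation digit by digit. The digit vector of $x_0$ is then a convex combination, with positive weights, of vectors of the same Euclidean norm as itself. Hence all these vectors coincide.
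\end{proof}

The last tool gives the input numbers short, distinct labels that respect addition. It combines the recursion of Chan and He~\cite{CH20} with a greedy choice of the modulus in the style of Fischer, Kaliciak and Polak~\cite{FKP24}. An instance of $k$\SUM{} is \emph{$m$-spread} if the elements of each set are distinct modulo $m$.

\begin{lemma}\label{le:spread}
For every fixed $k$, an instance of $k$\SUM{} reduces deterministically, in $n^{1+o(1)}$ time, to $\polylog n$ instances on subsets of the given sets. Each of them comes with a modulus $m\le n^{1+o(1)}$ for which it is $m$-spread.
\end{lemma}
\begin{proof}
If some set is empty, we stop. Otherwise, let $\pi_j(m)$ count the ordered pairs of distinct elements of $S_j$ that agree modulo $m$, and let $\Phi(m)=\sum_j\pi_j(m)/|S_j|^2$. Then $\Phi(1)\le k$. Put $Q=2^{\lceil\sqrt{\log n}\rceil}$. The interval $[Q,2Q]$ contains $\Omega(Q/\log Q)$ primes. For a pair $a,a'$ counted by $\pi_j(m)$, only $\Oh(\log n/\log Q)$ of them divide $(a-a')/m$. So one of these primes $p$ satisfies $\Phi(mp)\le\Phi(m)\cdot\Oh(\log n)/Q$, and we find it by trying them all. Starting from $m=1$, we repeat this until $\Phi(m)\le1/(2n)$. Each step divides $\Phi$ by at least $Q^{1-o(1)}$ and multiplies $m$ by at most $2Q$, so in the end $m\le n^{1+o(1)}$.

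Call an element of $S_j$ \emph{bad} if it shares its residue with another element of $S_j$. There are at most $|S_j|^2/(2n)$ such elements. We output the instance with all bad elements removed. Then, for each $j$, we recurse with $S_j$ replaced by its bad elements and the other sets unchanged. No solution is lost. The ratio $|S_j|/(2n)$ starts at most $1/2$, and each replacement takes it to at most its square. So the recursion has depth $\Oh(\log\log n)$ and $\polylog n$ nodes.
\end{proof}

\section{Reductions from 3SUM and 4SUM}\label{sec:small}

Here we prove Theorem~\ref{thm:small}. Both reductions pass through the following problem, in which a progression is allowed to have difference zero.

\defproblem{$k$\APSUM}{Sets $Y_1,\dots,Y_k$ of at most $n$ integers, with polynomially bounded weights $w_j:Y_j\to\Z$.}{Is there an arithmetic progression $(y_1,\dots,y_k)\in Y_1\times\dots\times Y_k$ with $\sum_jw_j(y_j)=0$?}

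The tags will force a false relation to satisfy the equation for all powers up to $k-2$. This leaves only finitely many shapes.

\begin{lemma}\label{le:shapes}
There is a finite set $\Lambda\subseteq\Q\setminus\{0,1\}$, depending only on $\bar\alpha$, such that all distinct integers $y_1,\dots,y_k$ with $\sum_i\alpha_iy_i^\ell=0$ for $\ell=0,\dots,k-2$ satisfy $\frac{y_3-y_1}{y_2-y_1}\in\Lambda$.
\end{lemma}
\begin{proof}
The equations say that $\sum_i\alpha_iP(y_i)=0$ for every polynomial $P$ of degree at most $k-2$. They are thus preserved by affine maps, and we may normalize to $y_1=0$ and $y_2=1$. The Jacobian of the equations $\ell=1,\dots,k-2$ with respect to $y_3,\dots,y_k$ is $(\ell\alpha_iy_i^{\ell-1})_{\ell,i}$. This is a rescaled Vandermonde matrix, so it is invertible. Every normalized tuple is therefore an isolated complex solution of one fixed polynomial system, and such a system has finitely many isolated solutions.
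\end{proof}

\begin{lemma}\label{le:fromap}
$k\APSUM\red L$ deterministically.
\end{lemma}
\begin{proof}
If $\frac{y_3-y_1}{y_2-y_1}=\lambda\in\Lambda$, then one of the three numbers is a convex combination of the other two, with positive rational weights determined by $\lambda$. We apply Lemma~\ref{le:behrend} for each $\lambda\in\Lambda$ and take the product coloring. It has $n^{o(1)}$ colors, and no color class contains three distinct numbers with ratio in $\Lambda$. By trying all $k$-tuples of colors, we may assume that each $Y_j$ is monochromatic.

Let $\kappa_j=(-1)^j\binom{k-1}{j-1}$, so that $\sum_{j=1}^k\kappa_jP(j)=0$ whenever $\deg P\le k-2$. Define
\[ Z_j=\Big\{\Big(w_j(y),\ \big(\kappa_j\,j^e\,y^\ell\big)_{e\ge0,\ \ell\ge1,\ e+\ell\le k-2}\Big):y\in Y_j\Big\}. \]
If $(y_j)$ is a progression, then $j^ey_j^\ell$ is a polynomial in $j$ of degree at most $k-2$, so the tags add up to zero. Conversely, the coordinates with $\ell=1$ impose $k-2$ independent linear conditions on $(y_j)$, whose solution space must be the two-dimensional space of progressions. Hence transversals correspond exactly to solutions of $k$\APSUM. By Lemma~\ref{le:merge}, it remains to rule out false relations.

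Consider a false relation with $b\le k/2$ blocks, in which $z_i$ comes from $y_i\in Y_{f(i)}$. For $j$ in the image of $f$, let $\mu_j(\ell)=\sum_{i\in f^{-1}(j)}\alpha_iy_i^\ell$. Then $\mu_j(0)=0$. For $1\le\ell\le k-1-b$, the relation gives
\[ \sum_j\frac{\kappa_j}{\alpha_j}\,j^e\,\mu_j(\ell)=0\qquad(e=0,\dots,b-1). \]
This is a Vandermonde system in $b$ unknowns, so $\mu_j(\ell)=0$. Thus in each block the first $k-b$ power sums vanish. The $y_i$ within a block are distinct, so by Vandermonde again the block has more than $k-b\ge k/2$ elements. It follows that $b=1$. Now $y_1,\dots,y_k$ are distinct numbers of one color that satisfy the assumption of Lemma~\ref{le:shapes}, which contradicts the choice of the coloring.
\end{proof}

\begin{lemma}\label{le:toap}
$3\SUM\red k\APSUM$ deterministically. For $k\ge4$, 4\SUM{} reduces deterministically, in $n^{3/2+o(1)}$ time, to $\polylog n$ instances of $k$\APSUM{} of size $n^{3/2+o(1)}$.
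\end{lemma}
\begin{proof}
We only describe the first three or four sets $Y_j$. If they lie in $[-M,M]$, each remaining set is $[-2kM,2kM]$ with all weights zero, so every progression can be extended. The weights on $Y_j$ will be elements of $S_j$. Hence any solution of $k$\APSUM{} yields a solution of the input, and only the converse needs an argument. By Lemma~\ref{le:spread}, we may assume that the input is $m$-spread. Let $(a_j)$ be a solution.

\emph{3\SUM.} Let $u_j(a)=a\bmod m$ for $a\in S_j$. The sum $\sum_ju_j(a_j)$ is $0$, $m$ or $2m$. We try each value and subtract it from $u_1$, so we may assume that $\sum_ju_j(a_j)=0$. We put $2u_1(a)$ into $Y_1$, $-u_2(a)$ into $Y_2$ and $2u_3(a)$ into $Y_3$, each with weight $a$. The three numbers that come from the solution form a progression, and $M=\Oh(m)$.

\emph{4\SUM.} Let $q=\lceil\sqrt m\rceil$, and let $u_j(a)\in\Z^2$ consist of the two base-$q$ digits of $a\bmod m$. The vector $\sum_ju_j(a_j)$ is determined by $\sum_j(a_j\bmod m)\in\{0,m,2m,3m\}$ and one carry. As before, after trying $\Oh(1)$ values we may assume that it is zero. Define the injective maps
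\[ v_1=-6u_1,\qquad v_2=2u_2,\qquad v_3=-2u_3,\qquad v_4=6u_4. \]
The sequence $v_1(a_1),\dots,v_4(a_4)$ has even coordinates, and its third difference is $6\sum_ju_j(a_j)=0$. By Newton interpolation, $v_j(a_j)=(P(j),R(j))$ for polynomials $P=P_0+P_1T+P_2T^2$ and $R=R_0+R_1T+R_2T^2$ with integer coefficients of size $\Oh(q)$. The vectors
\[ y_j=\big(P_0+(P_1-R_0)j,\ \ R_0+P_2j,\ \ R_1-P_2+R_2j\big)\qquad(j\in[4]) \]
form a progression in $[-Cq,Cq]^3$, for an absolute integer constant $C$. Let $\rho_j(y)=(y^{(1)}+jy^{(2)},\,y^{(2)}+jy^{(3)})$. Expanding shows that $\rho_j(y_j)=(P(j),R(j))$.

We therefore let $Y_j$ consist of all $y\in[-Cq,Cq]^3$ such that $\rho_j(y)=v_j(a)$ for some $a\in S_j$, and give $y$ the weight $a$. Reading the vectors in base $2Cq+1$ is linear and injective. It turns them into integers bounded by $M=\Oh(q^3)\le n^{3/2+o(1)}$.
\end{proof}

Lemmas~\ref{le:fromap} and~\ref{le:toap} prove Theorem~\ref{thm:small}. We close the section by explaining the exponent $3/2$. Consider 4\SUM{} on arbitrary, possibly empty, sets $S_1,\dots,S_4\subseteq[-n,n]$. A \emph{local reduction} fixes finite sets of integers $H_\nu$ and $F_\nu(j,a)$ in advance, and outputs the sets
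\[ X_\nu(S_1,\dots,S_4)=H_\nu\cup\bigcup_{j\in[4]}\bigcup_{a\in S_j}F_\nu(j,a)\qquad(\nu=1,2,\dots). \]
Some output must be a YES-instance if and only if the input is. All such inputs are $(2n+1)$-spread, so Lemma~\ref{le:spread} can be skipped, and then our reduction is local.

\begin{proposition}\label{prop:barrier}
Take any local reduction from 4\SUM{} to $4\LDT((1,1,-1,-1),0)$, and let $N_\nu$ be the size of $X_\nu$ when all four input sets are $[-n,n]$. Then $\sum_\nu N_\nu^2=\Omega(n^3)$, and so $\sum_\nu N_\nu=\Omega(n^{3/2})$.
\end{proposition}
\begin{proof}
For each of the $\Omega(n^3)$ tuples $\bar a\in[-n,n]^4$ with sum zero, choose $\nu$ and a solution in $X_\nu(\{a_1\},\dots,\{a_4\})$. Emptying the $j$-th set gives a NO-instance. So the solution has an element $x_j\in F_\nu(j,a_j)$ that lies neither in $H_\nu$ nor in any $F_\nu(i,a_i)$ with $i\ne j$. The numbers $x_1,\dots,x_4$ are distinct, and hence make up the whole solution. The tuple $(\nu,x_1,\dots,x_4)$ determines $\bar a$. Indeed, if $\bar a'$ gave the same tuple and $a'_j\ne a_j$, then replacing $a_j$ by $a'_j$ would give a NO-instance whose output contains this solution.

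Now fix $\nu$ and one of the three possible equations $x_1+x_i=x_j+x_l$. Both $x_j$ and $x_l$ belong to the $\nu$-th output for $S_j=S_l=[-n,n]$ and $S_1=S_i=\emptyset$. That output is a NO-instance, so it has at most one pair of distinct numbers with a given sum. Hence $(x_1,x_i)$ determines $\{x_j,x_l\}$, and at most $6N_\nu^2$ tuples use the index $\nu$.
\end{proof}

\section{Reduction from \texorpdfstring{$\lceil k/3\rceil$}{k/3}SUM}\label{sec:curve}

We now complete the proof of Theorem~\ref{thm:main}. Let $k\ge4$ and $2\le r\le k/2$. We identify a monic polynomial $\varphi=T^k+\sum_{d<k}\varphi_dT^d$ with its $k$ lower coefficients. The tag of $x$ is
\[ v_\varphi(x)=\Big(\int_0^xT^a\varphi(T)^b\,dT\Big)_{(a,b)\in I}, \]
where
\[ I=\{(a,0):0\le a\le k-r-1\}\cup\{(a,1):0\le a\le k-2r\}. \]
Every $(a,b)\in I$ satisfies $a+(b+1)(r-1)\le k-2$. The coordinates of $v_\varphi(x)$ are polynomials in $x$ and $\varphi$ over $\Z[1/(2k)!]$, so they also make sense over $\F_p$ for primes $p>2k$.

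The first lemma provides many $k$-tuples of tags with the same sum.

\begin{lemma}\label{le:abel}
Let $p>2k$ be prime, and let $\varphi\in\F_p[T]$ be monic of degree $k$. With $\Oh(1)$ field operations we can compute $\theta_\varphi\in\F_p^I$ such that $\sum_jv_\varphi(x_j)=\theta_\varphi$ for all $x_1,\dots,x_k\in\F_p$ with $\deg\big(\varphi-\prod_j(T-x_j)\big)<r$.
\end{lemma}
\begin{proof}
The sum $\sum_jv_\varphi(x_j)$ is symmetric in the $x_j$. It therefore equals $\Psi(\varphi,F)$, where $F=\prod_j(T-x_j)$ and $\Psi$ is a fixed polynomial map over $\Z[1/(2k)!]$ in the coefficients of $\varphi$ and $F$. Let $A=\sum_{e<r}A_eT^e$. We claim that the polynomial map $\Psi(\varphi,\varphi-A)$ does not depend on $A$. The lemma then follows with $\theta_\varphi=\Psi(\varphi,\varphi)$.

It suffices to check over $\CC$ that the partial derivatives in $A_0,\dots,A_{r-1}$ vanish on the dense open set where $F=\varphi-A$ has distinct roots. There the roots $x_j$ are locally analytic functions of $A$. Differentiating $\varphi(x_j)=A(x_j)$ gives $\partial x_j/\partial A_e=x_j^e/F'(x_j)$. So the derivative of coordinate $(a,b)$ with respect to $A_e$ is
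\[ \sum_j\frac{x_j^{a+e}\varphi(x_j)^b}{F'(x_j)}=\sum_j\frac{P(x_j)}{F'(x_j)},\qquad\text{where }P=T^{a+e}A^b. \]
We have $\deg P\le a+(b+1)(r-1)\le k-2$. By Lagrange interpolation at $x_1,\dots,x_k$, the last sum is the coefficient of $T^{k-1}$ in $P$, which is zero.
\end{proof}

The second lemma shows that false relations are rare. It is the only place where $r$ has to be about $k/3$.

\begin{lemma}\label{le:rare}
Suppose that $3r\le k+2$, and let $\beta_1,\dots,\beta_k$ be nonzero rationals with sum zero. There is a nonzero polynomial $G_{\bar\beta}\in\Z[\varphi_0,\dots,\varphi_{k-1},x,x']$ such that the following holds for all sufficiently large primes $p$. If $\varphi\in\F_p[T]$ is monic of degree $k$ and distinct $x_1,\dots,x_k\in\F_p$ satisfy $\sum_i\beta_iv_\varphi(x_i)=0$, then $G_{\bar\beta}(\varphi,x_1,x_2)=0$.
\end{lemma}
\begin{proof}
Let $V$ be the set of all $(\varphi,\bar x)\in\CC^k\times\CC^k$ such that the $x_i$ are distinct and $\sum_i\beta_iv_\varphi(x_i)=0$. We first bound its dimension. Write $m_e=\sum_i\beta_ix_i^{e+1}/(e+1)$.

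The coordinates $(a,0)$ say that $m_0=\dots=m_{k-r-1}=0$, and they do not involve $\varphi$. Their Jacobian $(\beta_ix_i^a)_{a,i}$ has rank $k-r$ when the $x_i$ are distinct. Hence they confine $\bar x$ to a set of dimension at most $r$.

Fix such an $\bar x$. The sums $\sum_i\beta_ix_i^\ell$ for $0\le\ell\le k-1$ cannot all vanish, by Vandermonde, and the one with $\ell=0$ does. So the least $e_0\ge0$ with $m_{e_0}\ne0$ satisfies $k-r\le e_0\le k-2$. The coordinates $(a,1)$ are the affine equations
\[ m_{a+k}+\sum_{d=0}^{k-1}m_{a+d}\,\varphi_d=0\qquad(0\le a\le k-2r) \]
in the unknowns $\varphi_d$. We have $r\le e_0-a\le k-2$, and $\varphi_{e_0-a}$ is the first unknown with a nonzero coefficient in equation $a$. So these $k-2r+1$ equations are independent, and they confine $\varphi$ to an affine space of dimension $2r-1$. Altogether,
\[ \dim V\le r+(2r-1)\le k+1. \]

Consequently, the projection of $V$ to the $k+2$ coordinates $(\varphi,x_1,x_2)$ is not Zariski dense. Introduce a new variable $\zeta$. Let $J$ be the ideal generated by the coordinates of $\sum_i\beta_iv_\varphi(x_i)$ and by $\zeta\prod_{i<j}(x_i-x_j)-1$. By the closure theorem of elimination theory~\cite[Chapter~3]{CLO}, the Zariski closure of our projection is the zero set of $J\cap\CC[\varphi,x_1,x_2]$. This ideal is therefore nonzero. The generators of $J$ are rational, so the elimination can be carried out over $\Q$. We obtain a nonzero integer polynomial $G_{\bar\beta}(\varphi,x_1,x_2)$ that is a combination of the generators with coefficients in $\Q[\varphi,\bar x,\zeta]$. This identity remains valid modulo every prime that divides none of its denominators, which proves the lemma.
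\end{proof}

From now on $r=\lceil k/3\rceil$, so $2\le r\le k/2$ and $3r\le k+2$. If all sets $f^{-1}(j)$ are zero-sum, then the numbers $\beta_i=\alpha_i/\alpha_{f(i)}$ are nonzero and have sum zero. Let $G$ be the product of the polynomials $G_{\bar\beta}$ over all such $f$, with $G=1$ if there are none. Let $\Delta$ be the degree of $G$. The third lemma says that $r$ random points can be completed by helpers with constant probability.

\begin{lemma}\label{le:complete}
Choose independently a uniformly random monic $\varphi\in\F_p[T]$ of degree $k$ and a uniformly random tuple of distinct $x_1,\dots,x_r\in\F_p$. With probability at least $(1-\Oh(1/p))/(k-r)!$, there are $x_{r+1},\dots,x_k\in\F_p$ such that $\deg\big(\varphi-\prod_j(T-x_j)\big)<r$, and $x_i\ne x_j$ and $G(\varphi,x_i,x_j)\ne0$ for all $i\ne j$.
\end{lemma}
\begin{proof}
For $A=\sum_{e<r}A_eT^e$, consider the integer polynomial in $k+r$ variables
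\[ H(\bar x,A)=\prod_{i\ne j}(x_i-x_j)\,G\Big(A+\prod_l(T-x_l),\,x_i,\,x_j\Big). \]
No factor is identically zero. To see this, take a complex $\varphi$ and $x\ne x'$ with $G(\varphi,x,x')\ne0$. As $r\ge2$, we can let $A$ agree with $\varphi$ at $x$ and $x'$. Then let $\bar x$ list the roots of $\varphi-A$, with $x_i=x$ and $x_j=x'$.

So $H$ is nonzero modulo every large prime. By the Schwartz--Zippel lemma, it is nonzero at $(1-\Oh(1/p))p^{k+r}$ points of $\F_p^{k+r}$. Each such point gives a successful outcome $(\varphi,x_1,\dots,x_r)$ with $\varphi=A+\prod_l(T-x_l)$. An outcome determines $A$, which agrees with $\varphi$ at $x_1,\dots,x_r$. It therefore determines $x_{r+1},\dots,x_k$ up to order, and arises from at most $(k-r)!$ points. There are at most $p^{k+r}$ outcomes in total, all equally likely.
\end{proof}

\begin{theorem}\label{thm:curve}
For $k\ge4$ there is a randomized reduction $\lceil k/3\rceil\SUM\red L$. It takes $n\polylog n$ expected time and outputs $\Oh(1)$ instances of size $\Oh(n)$.
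\end{theorem}
\begin{proof}
Let $S_1,\dots,S_r$ be the input, and let $p\in[rn,2rn]$ be a prime. Choose the following independently and uniformly at random:
\begin{itemize}
\item a monic polynomial $\varphi\in\F_p[T]$ of degree $k$;
\item an injection $\iota:\{(j,a):j\in[r],\,a\in S_j\}\to\F_p$;
\item a coloring $\chi:\F_p\to\{0,1,\dots,k\}$.
\end{itemize}
Call $x\in\F_p$ \emph{safe} if $\chi(x)\ne0$, the univariate polynomial $G(\varphi,x,\cdot)$ is nonzero, and all its roots in $\F_p\setminus\{x\}$ have color $0$. Then any two distinct safe elements $x,x'$ satisfy $G(\varphi,x,x')\ne0$. The roots in $\F_p$ of a polynomial of constant degree can be found without error in $\polylog p$ expected time~\cite{Rab80}, so we can list the safe elements within the time bound.

Let $\hat v(x)\in[0,p-1]^I$ be the integer representative of $v_\varphi(x)$. Define
\begin{align*}
Z_j&=\{(a,\hat v(x)):a\in S_j,\ x=\iota(j,a)\text{ is safe},\ \chi(x)=j\}&&\text{for }j\le r,\\
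Z_j&=\{(0,\hat v(x)):x\text{ is safe},\ \chi(x)=j\}&&\text{for }j>r.
\end{align*}
There are $k^{|I|}=\Oh(1)$ vectors $\theta\in[0,kp-1]^I$ congruent to $\theta_\varphi$ modulo $p$. For each of them, we subtract $(0,\theta)$ from $Z_k$ and apply Lemma~\ref{le:merge} to the resulting system.

Suppose that one of these systems has a false relation, in which $z_i$ comes from $x_i\in\F_p$. The $x_i$ are distinct: different blocks have different colors, and within a set $Z_j$ the vector is determined by $x$. The translation by $\theta$ cancels. Reducing modulo $p$ thus gives $\sum_i\beta_iv_\varphi(x_i)=0$ with $\beta_i=\alpha_i/\alpha_{f(i)}$. By Lemma~\ref{le:rare}, $G(\varphi,x_1,x_2)=0$, which is impossible for safe elements. So an output is a YES-instance only if its system has a transversal, and then the first coordinates form a solution of $r$\SUM.

Conversely, let $a_1,\dots,a_r$ be a solution, and let $x_j=\iota(j,a_j)$. With constant probability, Lemma~\ref{le:complete} extends these points to $x_1,\dots,x_k$, and this event does not depend on $\chi$. Each $G(\varphi,x_j,\cdot)$ is then nonzero, has at most $\Delta$ roots, and does not vanish at any $x_i$ with $i\ne j$. So with probability at least $(k+1)^{-k(\Delta+1)}$ over $\chi$, every $x_j$ has color $j$ and is safe. In that case, Lemma~\ref{le:abel} shows that $\sum_j\hat v(x_j)$ is one of the vectors $\theta$, and the corresponding system has a transversal. A constant number of repetitions raises the success probability to $2/3$.
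\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{le:upper} and Theorems~\ref{thm:small} and~\ref{thm:curve}. For the higher analogues of the Sidon equation, the factor $3$ improves to $2$.

\begin{corollary}
Let $h\ge2$, and let $L$ be given by $x_1+\dots+x_h=x_{h+1}+\dots+x_{2h}$. Then there is a randomized reduction $h\SUM\red L$, and so $\tau(L)\ge\sigma_{2h}/2$.
\end{corollary}
\begin{proof}
Run the same reduction with $r=h$ and $G=1$. Lemmas~\ref{le:abel} and~\ref{le:complete} remain valid. In a false relation, $h$ of the $\beta_i$ equal $1$ and the other $h$ equal $-1$. The coordinates $(a,0)$ then give two disjoint $h$-element subsets of $\F_p$ whose power sums of orders $1,\dots,h$ agree. Since $p>h$, this contradicts Newton's identities.
\end{proof}

\section{Equations of small genus}\label{sec:genus}

It remains to prove Theorem~\ref{thm:genus} and Corollary~\ref{cor:four}. In this section we reduce from $k$\SUM{} itself, so there are no helpers. Instead, we try all possible values of the sum of the tags.

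\begin{lemma}
If $L$ is not invariant, or one coefficient has a different sign from all the others, then $k\SUM\red L$.
\end{lemma}
\begin{proof}
If $L$ is not invariant, apply Lemma~\ref{le:merge} with $Z_j=S_j$. Otherwise, the equation has the form required by Lemma~\ref{le:behrend}. We apply Lemma~\ref{le:merge} to each of the $n^{o(1)}$ ways of restricting every $S_j$ to one color. Every block must contain the coefficient of the exceptional sign. So a false relation would have a single block, and would be a monochromatic solution in distinct numbers.
\end{proof}

\begin{lemma}
If $L$ is invariant of genus $g$, then $\sigma_k\le\tau(L)+\Oh(g\log^2k)$.
\end{lemma}
\begin{proof}
Let $p\in[k+1,2k]$ be a prime, and let $w$ range over the powers of two with $1\le w<2g$. For $j\in[k]$, let $\omega_{w,j}=(j^e\bmod p)_{0\le e<w}$. For a fixed $w$, any at most $w$ of these vectors are linearly independent modulo $p$, and hence over $\Q$.

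For each $w$, choose $2\lceil\log_2n\rceil$ independent random functions $h$ from the input numbers to $[m_w]$, where $m_w=\lceil64g/w\rceil$. We say that these functions have \emph{level} $w$. The tag of $a\in S_j$ has a group of $w$ coordinates for every level $w$, every function $h$ of that level, and every $i\in[m_w]$. The group equals $\omega_{w,j}$ if $h(a)=i$, and is zero otherwise. There are $D=\Oh(g\log k\log n)$ coordinates in total. The sum of $k$ tags takes at most $(2k^2)^D=n^{\Oh(g\log^2k)}$ values $\theta$. Let $Z_j$ consist of the elements of $S_j$ followed by their tags. For every $\theta$, we subtract $(0,\theta)$ from $Z_k$ and apply Lemma~\ref{le:merge}. Some system has a transversal exactly when the input has a solution. It suffices to show that, with probability $1-o(1)$, there is no false relation.

Fix a level $w$, an integer $1\le\gamma\le2g/w$, and $2\gamma$ distinct elements of one set $S_j$. If a function of level $w$ takes at most $\gamma$ values on them, then at least $\gamma$ of them repeat an earlier value. This has probability at most $\binom{2\gamma}{\gamma}(2\gamma/m_w)^\gamma\le4^{-\gamma}$. It happens for all functions of level $w$ with probability at most $n^{-4\gamma}$. There are at most $kn^{2\gamma}$ choices of the elements. So with probability $1-\Oh(n^{-2})$, for every choice of $w$, $\gamma$ and the elements, some function of level $w$ takes more than $\gamma$ values on them.

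Assume this, and take a false relation with $b\le g$ blocks. Pick the level with $b\le w<2b$. The genera of the blocks add up to at most $g$, so some block $B$ has genus $\gamma\le g/b\le2g/w$. It involves $|B|\ge2\gamma$ distinct elements of one set $S_j$, and some $h$ of level $w$ takes more than $\gamma$ values on them. Consider the group of coordinates for $h$ and a value $i$. There the relation is a vanishing linear combination of $b\le w$ vectors $\omega_{w,j'}$, one for each block, so all its coefficients are zero. This means that the members of $B$ whose elements are mapped to $i$ form a zero-sum set. Thus $h$ splits $B$ into more than $\gamma$ nonempty zero-sum sets, which is a contradiction.
\end{proof}

\begin{lemma}\label{le:genusone}
Let $L$ be invariant of genus one, and suppose that the solutions in $\{0,\dots,q-1\}^k$ span a space of dimension at most two. Then $\sigma_k\le\tau(L)+\log_qk$. The assumption holds for $q=2$.
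\end{lemma}
\begin{proof}
A solution in $\{0,1\}^k$ is the indicator vector of a zero-sum set. For genus one it is constant, which proves the last statement.

By Lemma~\ref{le:spread}, we may assume that the input is $m$-spread. The tag $u(a)$ is the vector of the $d=\lceil\log_qm\rceil$ base-$q$ digits of $a\bmod m$. Its norm takes $\Oh(\log n)$ values. At the cost of $\polylog n$ instances, we may assume that the norm is constant on each $S_j$. For a solution $\bar a$, the vector $\theta=\sum_ju(a_j)$ is determined by $\sum_j(a_j\bmod m)\in\{0,m,\dots,(k-1)m\}$ and by $d$ carries from $[0,k-1]$. This leaves $k^{d+1}\le n^{\log_qk+o(1)}$ candidates. For each of them, we apply Lemma~\ref{le:merge} to the sets $Z_j=\{(a,u(a)):a\in S_j\}$, with $(0,\theta)$ subtracted from $Z_k$.

A false relation has a single block. It thus gives distinct vectors $u_1,\dots,u_k$ of equal norm with $\sum_i\alpha_iu_i=0$. Each coordinate of these vectors yields a solution in $\{0,\dots,q-1\}^k$. The all-ones vector is such a solution, so all of them lie in the span of that vector and one more vector $\bar\xi$. Hence $u_i=x+\xi_iy$ for some $x,y\in\Q^d$, and the $u_i$ are collinear. But a line meets a sphere in at most two points, and $k\ge3$.
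\end{proof}

Together with Lemma~\ref{le:upper}, these three lemmas prove Theorem~\ref{thm:genus}.

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Non-invariant variants have exponent $\sigma_4$, and the invariant equations of genus two are exactly the equations $a(x_1-x_2)=b(x_3-x_4)$. For genus one, choose $q$ with $\log_q4\le\eps$. Lemma~\ref{le:genusone} applies unless $\bar\alpha$ is orthogonal to three independent vectors from $\{0,\dots,q-1\}^4$. There are finitely many such triples, and each determines $\bar\alpha$ up to scaling.
\end{proof}

\end{document}
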